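\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathfrak{H}}
\newcommand\E{\mathbf{E}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}

\title{Theta series of Dirichlet characters without zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Dirichlet characters, primitive or not, whose theta series of weight $1/2$ or $3/2$ has no zero in the upper half plane. There are exactly $272$ such primitive characters, and the largest conductor is $1152$. In weight $1/2$, each of these series is a specialization of the triple or the quintuple product. In weight $3/2$, each comes from one of three eta-quotients by a change of variable. This extends Lemke Oliver's classification of the theta series that are eta-quotients to characters of arbitrary order. The main step is a non-cancellation theorem for $p$-adic Gauss integrals, which produces a zero from the component of the character at a single prime.
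\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Theta Series and Infinite Products}
Let $\chi$ be a Dirichlet character modulo $N$, and define $\epsilon\in\{0,1\}$ by $\chi(-1)=(-1)^\epsilon$. The \textit{theta series} of $\chi$ is
\begin{equation}
\theta_\chi(\tau)=\sum_{n\in\Z}n^\epsilon\chi(n)\exp(\pi i n^2\tau),
\end{equation}
where $\tau$ lies in the upper half plane $\HH$. It is a modular form of weight $\frac12+\epsilon$. For a few characters this sum is also a product. With $q=\exp(2\pi iz)$ and $\eta(z)=q^{1/24}\prod_{j\ge1}(1-q^j)$, the identities of Euler and Jacobi read
\begin{equation}\label{eq:EJ}
\sum_{n\ge1}\leg{12}{n}q^{n^2}=\eta(24z),\qquad \sum_{n\ge1}\leg{-4}{n}nq^{n^2}=\eta^3(8z).
\end{equation}
Two further classical identities are
\begin{equation}\label{eq:odd}
\sum_{n\ge1}\leg{n}{3}nq^{n^2}=\frac{\eta^2(3z)\eta^2(12z)}{\eta(6z)},\qquad
\sum_{\substack{n\ge1\\ n\text{ odd}}}\leg{n}{3}nq^{n^2}=\frac{\eta^5(24z)}{\eta^2(48z)}.
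\end{equation}
All four can be found in \cite{LO13}. In each case the product shows that the series is \textit{zero-free}, that is, has no zero in $\HH$.

The eta-quotients that can occur in such identities are known. Mersmann \cite{Mer91} classified the holomorphic eta-quotients of weight $1/2$; see also Bhattacharya \cite{Bha17}. Lemke Oliver \cite{LO13} determined the characters of either parity whose theta series is an eta-quotient. For modular forms on $\Gamma_0(N)$ with integer coefficients, being zero-free amounts to being a multiple of an eta-quotient, by Rouse and Webb \cite{RW15}. These results concern series with rational coefficients, so they do not reach characters of order greater than $2$.

\subsection{Zeros of Theta Series}
Explicit zeros of certain theta series at CM points were constructed by Jimenez-Urroz and Yang \cite{JY03}, and by Guo, Ye and Yin \cite{GYY25}. Cohen and Zagier \cite{CZ13} studied $\theta_\chi$ at the fixed point of its functional equation. Among the primitive characters of conductor at most $52100$, they found a zero there for only two conjugate pairs, of conductors $300$ and $600$.

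We consider the problem of deciding \emph{for which characters $\theta_\chi$ has no zero at all}.\footnote{To the best of our recollection, this problem and the first zero-free examples with non-real characters are also due to Cohen and Zagier \cite{CZ13}. We have not compared their examples with our list. We claim no novelty for the individual product formulas; what is new here is the proof that the list is complete.} Write $\chi=\prod_{p\mid N}\chi_p$, where $\chi_p$ is a character of $p$-power modulus, and let $f_p$ be the conductor of $\chi_p$. Put $f_p=1$ if $p\nmid N$.

\begin{mainthm}
Let $\chi$ be a Dirichlet character modulo $N$, not necessarily primitive. Then $\theta_\chi$ is zero-free if and only if $N$ has no prime factor greater than $3$ and one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $\chi$ is even, $f_2\le32$ and $f_3\le27$;
\item[\textup{(b)}] $\chi$ is even, $f_2\in\{64,128\}$ and $3\nmid N$;
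\item[\textup{(c)}] $\chi$ is even, $f_2\in\{64,128\}$, $\chi_3$ is odd and $f_3\le 9$;
\item[\textup{(d)}] $\chi$ is odd, $f_2\le32$, and either $3\nmid N$, or $\chi_3$ is odd and $f_3\le9$.
\end{enumerate}
\end{mainthm}

The four cases contain $144$, $24$, $72$ and $32$ primitive characters respectively, the character modulo $1$ included. This makes $272$ in all.

The proof rests on a rigidity property. If a modular form is zero-free, then every form of the same weight which vanishes at least as much at all cusps is a constant multiple of it. Now split $\theta_\chi$ into pieces according to the class of $\pm n$ modulo a small power of $p$. We show that, once $f_p$ is large enough, the Fourier coefficients of different pieces never cancel at any cusp. Each piece therefore vanishes at every cusp at least as much as $\theta_\chi$ does, and so $\theta_\chi$ must have a zero. Together with a variant for $f_p\le p$, this leaves finitely many series, which we treat with the valence formula. No machine computation is used.

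\subsection{Plan of the Paper and Notation}
Section~\ref{sec:orders} expresses the orders of a theta series at the cusps through $p$-adic Gauss integrals. Section~\ref{sec:gauss} studies these integrals for characters; its main result is Theorem~\ref{thm:local}. Section~\ref{sec:small} puts the remaining characters into a normal form and gives the product formulas. Section~\ref{sec:mean} completes the proof of the Main Theorem, and Section~\ref{sec:further} contains two complements.

We write $e(z)=\exp(2\pi iz)$, and $\zeta_n=e(1/n)$. For a prime $p$, the character $e_p$ of $\Q_p$ is trivial on $\Z_p$ and agrees with $e$ on $\Z[1/p]$. Its kernel is $\Z_p$, and $e(x)=\prod_pe_p(x)$ for $x\in\Q$. Haar measure on $\Q_p$ gives $\Z_p$ mass $1$. In $p$-adic arguments $|\cdot|$ is the absolute value with $|p|=1/p$; the ordinary absolute value is $|\cdot|_\infty$. The indicator function of a set $A$ is $1_A$. We regard $\chi_p$ as a function on $\Q_p$ which vanishes outside $\Z_p^\times$ if $p\mid N$, and we put $\chi_p=1_{\Z_p}$ if $p\nmid N$.

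\section{Unary Theta Series and Their Orders at Cusps}\label{sec:orders}

\begin{defn}
A \textit{coefficient system} is a family $\varphi=(\varphi_p)$ of nonzero, locally constant, compactly supported functions $\varphi_p\colon\Q_p\to\C$, each even or odd, with $\varphi_p=1_{\Z_p}$ for almost all $p$. We put $\varphi(n)=\prod_p\varphi_p(n)$ for $n\in\Q$, define the parity $\epsilon\in\{0,1\}$ by $\varphi(-n)=(-1)^\epsilon\varphi(n)$, and set
\[
\theta_\varphi(\tau)=\sum_{n\in\Q}n^\epsilon\varphi(n)e(n^2\tau/2).
\]
\end{defn}

The function $\varphi$ on $\Q$ is periodic, its support has bounded denominators, and it is nonzero by the Chinese remainder theorem. The system $(\chi_p)$ gives $\theta_\chi$. By the classical transformation formulas (see \cite[\S2]{Shi73}), $\theta_\varphi$ is a nonzero holomorphic modular form of weight $k=\frac12+\epsilon$ on some $\Gamma(M)$, with a multiplier of finite order. One may choose $M$ so that its odd prime factors all satisfy $\varphi_p\ne1_{\Z_p}$.

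From now on $h,c$ are coprime integers with $c>0$. If $\gamma\in\mathrm{SL}_2(\Z)$ has first column $(h,c)$, then $\ord_{h/c}\theta_\varphi$ denotes the least exponent of $e(\tau)$ in the Fourier expansion of $\theta_\varphi|_k\gamma$. Define the \textit{Gauss integral}
\[
G(\varphi_p;\alpha,\beta)=\int_{\Q_p}\varphi_p(y)e_p(\alpha y^2+\beta y)\,dy\qquad(\alpha,\beta\in\Q_p),
\]
and put
\begin{align*}
X_p&=X_p(h,c)=\{x\in\Q_p: G(\varphi_p;h/(2c),x/c)\ne0\},\\
m&=m(h,c)=\min\{|x|_\infty: x\in\Q,\ x\in X_p\text{ for all }p\}.
\end{align*}

\begin{lem}\label{lem:order}
We have $\ord_{h/c}\theta_\varphi=m^2/2$.
\end{lem}
\begin{proof}
Let $L$ be a positive integer which is a period of $\varphi_p(y)e_p(hy^2/(2c))$ for every $p$. Put $a(\beta)=\prod_pG(\varphi_p;h/(2c),\beta)$ for $\beta\in\Q$. Then $a(\beta)=0$ unless $\beta\in L^{-1}\Z$, in which case the Chinese remainder theorem gives
\[
a(\beta)=\frac1L\sum_{n\in\Q/L\Z}\varphi(n)\,e\!\left(\frac{hn^2}{2c}+\beta n\right).
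\]
Poisson summation on each class modulo $L$ yields, for $v>0$,
\[
\theta_\varphi(h/c+iv)=(-i)^\epsilon v^{-k}\sum_{\beta\in\Q}\beta^\epsilon a(\beta)\exp(-\pi\beta^2/v).
\]
Since $a(-\beta)=(-1)^\epsilon a(\beta)$, the terms for $\beta$ and $-\beta$ are equal, and $a(0)=0$ if $\epsilon=1$. If $d$ is the lower right entry of $\gamma$, then $\gamma(-d/c+iY)=h/c+i/(c^2Y)$. Hence $(\theta_\varphi|_k\gamma)(-d/c+iY)$ is asymptotic to a nonzero constant times $\exp(-\pi m^2Y)$ as $Y\to\infty$.
\end{proof}

We shall use two ways of detecting a zero. The first is the rigidity property mentioned in the introduction.

\begin{lem}\label{lem:rigid}
Let $\varphi$ be a coefficient system and $p$ a prime. Let $\psi_p$ be a locally constant, compactly supported function on $\Q_p$ which has the same parity as $\varphi_p$ and is not a constant multiple of $\varphi_p$. Suppose that
\begin{equation}\label{eq:dom}
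G(\varphi_p;\alpha,\beta)=0\ \Longrightarrow\ G(\psi_p;\alpha,\beta)=0\qquad\text{for all }\alpha,\beta\in\Q_p.
\end{equation}
Then $\theta_\varphi$ has a zero in $\HH$.
\end{lem}
\begin{proof}
Let $\psi$ be the system obtained from $\varphi$ by replacing $\varphi_p$ with $\psi_p$. By \eqref{eq:dom} and Lemma~\ref{lem:order}, we have $\ord_{h/c}\theta_\psi\ge\ord_{h/c}\theta_\varphi$ for all $h/c$. Every cusp of $\Gamma(M)$ has a representative of this form. If $\theta_\varphi$ were zero-free, a power of $\theta_\psi/\theta_\varphi$ would be a holomorphic function on a compact modular curve, hence constant. Then $\psi(n)=C\varphi(n)$ for some constant $C$ and all $n\neq0$. The Chinese remainder theorem gives $\psi_p=C\varphi_p$, a contradiction.
\end{proof}

The second is an average. The order at $h/c$ depends only on $(h,c)$ modulo $M$. We regard $(h,c)$ as a uniformly distributed primitive vector modulo a sufficiently divisible $M$, and write $\E$ for the mean value. The reductions of $(h,c)$ modulo powers of distinct primes are independent.

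\begin{lem}\label{lem:valence}
Put $\kappa=1/12$ if $\epsilon=0$, and $\kappa=1/4$ if $\epsilon=1$. Then $\E(m^2)\le\kappa$, with equality if and only if $\theta_\varphi$ is zero-free.
\end{lem}
\begin{proof}
Let $\overline\Gamma$ be the image of $\Gamma(M)$ in $\mathrm{PSL}_2(\Z)$. The valence formula, in the form given in \cite[Theorem 2.1]{ZZ23}, states that
\[
\sum_{\gamma\in\overline\Gamma\backslash\mathrm{PSL}_2(\Z)}\ord_{i\infty}(\theta_\varphi|_k\gamma)+\sum_{\tau\in\overline\Gamma\backslash\HH}\frac{\ord_\tau\theta_\varphi}{\#\overline\Gamma_\tau}=\frac{k}{12}\,[\mathrm{PSL}_2(\Z):\overline\Gamma].
\]
Each primitive vector modulo $M$ occurs equally often as a first column in $\mathrm{SL}_2(\Z/M\Z)$. Divide by the index, apply Lemma~\ref{lem:order}, and note that $\kappa=k/6$.
\end{proof}

\section{Gauss Integrals of Characters}\label{sec:gauss}
In this section $p$ is fixed, $\chi_p$ is a character of $\Z_p^\times$ extended by zero, and $f$ is its conductor. We look for a function $\psi_p$ as in Lemma~\ref{lem:rigid}. The basic tool is the following form of $p$-adic stationary phase; for this standard method see \cite[Chapter 12]{IK04}.

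\begin{lem}\label{lem:phase}
Let $R(t)=\sum_{j\ge0}a_jt^j$ with $a_j\in\Q_p$ and $a_j\to0$. If $\int_{\Z_p}e_p(R(t))\,dt\ne0$, then $|a_1|\le\max(1,|a_2|,|a_3|,\dots)$.
\end{lem}
\begin{proof}
Otherwise $t\mapsto(R(t)-a_0)/a_1$ is an isometry of $\Z_p$ onto itself, so it preserves the measure. The integral then equals $e_p(a_0)\int_{\Z_p}e_p(a_1t)\,dt=0$.
\end{proof}

\subsection{The case of conductor at most $p$}

\begin{lem}\label{lem:tame}
Let $p$ be odd and $f\le p$. Then $G(\chi_p;\alpha,\beta)=0$ exactly in the following cases:
\begin{enumerate}
\item[\textup{(i)}] $\max(|\alpha|,|\beta|)\ge p^2$ and $|\alpha|\ne|\beta|$;
\item[\textup{(ii)}] $|\alpha|\le1$, $|\beta|\le1$ and $f=p$;
\item[\textup{(iii)}] $|\alpha|=p$, $|\beta|\le1$ and $\chi_p$ is odd.
\end{enumerate}
Let $\psi_p$ be a function on $(\Z/p\Z)^\times$ of the same parity as $\chi_p$, with sum zero if $f=p$. Regard it as a function supported on $\Z_p^\times$. Then $G(\psi_p;\alpha,\beta)=0$ in all three cases.
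\end{lem}
\begin{proof}
Put $A=\max(|\alpha|,|\beta|)$, and for a unit $t$ let $I_t$ be the integral of $e_p(\alpha y^2+\beta y)$ over $t+p\Z_p$.

Suppose that $A\ge p^2$. By Lemma~\ref{lem:phase}, $I_t\ne0$ implies $|2\alpha t+\beta|\le A/p$. If $|\alpha|\ne|\beta|$, no unit satisfies this, and both Gauss integrals vanish. If $|\alpha|=|\beta|$, only the class of $t=-\beta/(2\alpha)$ does. For this class $I_t$ is a nonzero multiple of $\int_{p\Z_p}e_p(\alpha y^2)\,dy$. This is a normalized quadratic Gauss sum of odd modulus, so it is nonzero.

Suppose that $A\le p$, and let $a,b$ be the classes of $p\alpha,p\beta$ modulo $p$. Then
\[
p\,G(\chi_p;\alpha,\beta)=\sum_{t=1}^{p-1}\chi_p(t)\zeta_p^{at^2+bt}.
\]
For $a=0$ this vanishes only if $b=0$ and $f=p$. For $a\ne0$ the exponents take at most $(p+1)/2\le p-1$ values modulo $p$, and any $p-1$ distinct $p$-th roots of unity are linearly independent over $\Q(\zeta_{p-1})$. If $b\ne0$, the exponent at $t=-b/(2a)$ occurs only once, so the sum is nonzero. If $b=0$, the sum vanishes exactly when $\chi_p$ is odd. Finally, in cases (ii) and (iii) the corresponding sum for $\psi_p$ vanishes by the hypotheses on $\psi_p$.
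\end{proof}

In particular, if $p$ is odd and $f=p$, the sets of Section~\ref{sec:orders} are
\begin{equation}\label{eq:tameX}
X_p(h,c)=\begin{cases}
p^{-1}\Z_p^\times&\text{if }p\nmid c,\\
\Z_p&\text{if }p\,\|\,c\text{ and }\chi_p\text{ is even},\\
\Z_p^\times&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The case of higher conductor}
Let $\log$ be the $p$-adic logarithm on $\Z_p^\times$, which kills the roots of unity. If $f\ge p^2$, or $f\ge8$ when $p=2$, we can write
\begin{equation}\label{eq:log}
\chi_p(y)=\omega(y)\,e_p(\mu\log y),\qquad |\mu|=f.
\end{equation}
Here $\omega$ is a character modulo $p$, or modulo $4$ when $p=2$. For smaller $f$ the same expression holds with $\mu=0$.

\begin{prop}\label{prop:wild}
Suppose that $p\ge5$ and $f\ge p^2$, or $p=3$ and $f\ge81$, or $p=2$ and $f\ge256$. Put $r=p$, $9$ or $8$ respectively, and let $\psi_p$ be equal to $\chi_p$ on $\pm1+r\Z_p$ and zero elsewhere. Then $G(\chi_p;\alpha,\beta)=0$ implies $G(\psi_p;\alpha,\beta)=0$.
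\end{prop}
\begin{proof}
Fix $\alpha,\beta$. The integrand is $g(y)=\omega(y)e_p(P(y))$, where
\[
P(y)=\mu\log y+\alpha y^2+\beta y\qquad(y\in\Z_p^\times).
\]
Call a unit $y$ \textit{active} if $g$ has nonzero integral over every ball of radius at most $1/r$ containing $y$. Since $g$ is locally constant and nowhere zero, the inactive points form a finite disjoint union of balls of radius at most $1/r$, on each of which $g$ has integral zero. So they may be discarded in both Gauss integrals. We shall prove that
\begin{equation}\label{eq:sep}
y,z\text{ active and }y\not\equiv\pm z\ (\mathrm{mod}\ r)\quad\Longrightarrow\quad|P(y)-P(z)|\ge p^2.
\end{equation}

Assume this for the moment. Partition the active points into sets $A_1,\dots,A_s$ according to the class $u_j$ of $P(y)$ modulo $p^{-1}\Z_p$. The integral of $g$ over $A_j$ lies in $e_p(u_j)K$, where $K=\Q(\zeta_{p(p-1)})$. Since $[K(\zeta_{p^n}):K]=p^{n-1}$ for all $n\ge1$, the numbers $e_p(u_j)$ are linearly independent over $K$. Thus if $G(\chi_p;\alpha,\beta)=0$, the integral over each $A_j$ vanishes. By \eqref{eq:sep}, each $A_j$ is either contained in $\pm1+r\Z_p$ or disjoint from it. Hence $G(\psi_p;\alpha,\beta)=0$.

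It remains to prove \eqref{eq:sep}. The $j$-th Taylor coefficient of $P$ at a unit has absolute value $f/|j|$ for $j\ge3$. If $\rho\le1/r$ is a power of $p$, then $\rho^j/|j|\le\rho^3/|3|$ for $j\ge3$. So Lemma~\ref{lem:phase}, applied to the ball of radius $\rho$ about an active point $y$, gives
\begin{equation}\label{eq:active}
|P'(y)|\le\max\left(\frac1\rho,\ \frac{\rho\,|P''(y)|}{|2|},\ \frac{f\rho^2}{|3|}\right).
\end{equation}
Let $y,z$ be as in \eqref{eq:sep}, and put $u=y/z$, $\delta=|y-z|$ and $B=2\alpha-\mu/(yz)$. Direct calculation gives
\begin{gather}
P'(y)-P'(z)=(y-z)B,\qquad P''(y)=B+\frac{\mu(y-z)}{y^2z},\label{eq:diff}\\
P(y)-P(z)=\mu\Bigl(\log u-\frac{u-u^{-1}}2\Bigr)+\frac{(y-z)(P'(y)+P'(z))}2.\label{eq:trap}
\end{gather}
Denote the two summands in \eqref{eq:trap} by $T_1$ and $T_2$. We show that $|T_1|\ge p^2$ and $|T_2|<|T_1|$.

\textit{The first summand.} If $p\ge5$, then $\delta=1$, $|u-u^{-1}|=1$ and $|\log u|<1$, so $|T_1|=f$. If $p\le3$, then $u=\pm\exp(s)$, where $|s|=1/3$ for $p=3$ and $|s|=1/4$ for $p=2$. Thus $T_1=\mu(s\mp\sinh s)$. For the upper sign we get $\delta=|s|$ and $|T_1|=f\,|s^3/6|$. For the lower sign we get $\delta=|2|$ and $|T_1|=f\,|2s|$. These values are listed in Table~\ref{tab:sep}, and all are at least $p^2$.

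\textit{The second summand.} Take $\rho$ as in Table~\ref{tab:sep}. In every row, the hypothesis on $f$ and the value of $\delta$ give
\[
1/\rho\le f\delta^2,\qquad \rho/|2|<\delta,\qquad \rho^2/|3|\le\delta^2.
\]
If $|B|>f\delta$, then $|P''(y)|=|P''(z)|=|B|$ by \eqref{eq:diff}, and \eqref{eq:active} shows that $|P'(y)|$ and $|P'(z)|$ are less than $\delta|B|$. This contradicts the first identity in \eqref{eq:diff}. Therefore $|B|\le f\delta$, and $|P''(y)|,|P''(z)|\le f\delta$. Inserting this in \eqref{eq:active} gives the last two columns of the table.

\begin{table}[ht]
\centering
\caption{Sizes of the terms in \eqref{eq:trap}}\label{tab:sep}
\begin{tabular}{cccccc}
\toprule
$p$&$\rho$&$\delta$&$|T_1|$&bound for $|P'(y)|,|P'(z)|$&bound for $|T_2|$\\
\midrule
$\ge5$&$1/p$&$1$&$f$&$f/p$&$f/p$\\
$3$&$1/9$&$1$&$f/3$&$f/9$&$f/9$\\
$3$&$1/9$&$1/3$&$f/9$&$f/9$&$f/27$\\
$2$&$1/16$&$1/2$&$f/8$&$f/16$&$f/16$\\
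$2$&$1/16$&$1/4$&$f/32$&$\max(16,f/32)$&$\max(8,f/64)$\\
\bottomrule
\end{tabular}
\end{table}

We obtain $|T_2|<|T_1|$, except in the last row when $f=256$. In that case $|B|\le64$. If $|B|=64$, then by \eqref{eq:diff} each of $P''(y)$, $P''(z)$ is a sum of two $2$-adic numbers of absolute value $64$, so it has absolute value at most $32$. Now \eqref{eq:active} with $\rho=1/8$ gives $|P'(y)|,|P'(z)|\le8$, whereas $|P'(y)-P'(z)|=16$. Hence $|B|\le32$. Both $P'(y)-P'(z)$ and $2P'(z)$ then have absolute value at most $8$, and so does their sum. It follows that $|T_2|\le4<8=|T_1|$.
\end{proof}

The two cases combine into the main result of this section. It imposes no condition at the primes other than $p$.

\begin{thm}\label{thm:local}
Let $\varphi$ be a coefficient system such that, for some prime $p$, the function $\varphi_p$ is a character of $\Z_p^\times$ of conductor $f$, extended by zero. Suppose that one of the following holds:
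\begin{enumerate}
\item $p\ge7$;
\item $p=5$ and $\varphi_5$ is not the Legendre symbol;
\item $p=3$ and $f\ge81$;
\item $p=2$ and $f\ge256$.
\end{enumerate}
Then $\theta_\varphi$ has a zero in $\HH$.
\end{thm}
\begin{proof}
If $f\ge p^2$, apply Lemma~\ref{lem:rigid} to the function of Proposition~\ref{prop:wild}. It is not a multiple of $\varphi_p$, because $(\Z/r\Z)^\times\ne\{\pm1\}$. If $f\le p$, then $p\ge5$. The functions $\psi_p$ in Lemma~\ref{lem:tame} form a space of dimension $(p-3)/2$ if $\varphi_p$ is even and $f=p$, and of dimension $(p-1)/2$ otherwise. This dimension is at least $2$ unless $\varphi_p$ is the Legendre symbol modulo $5$, so Lemma~\ref{lem:rigid} applies again.
\end{proof}

\section{Characters of Small Conductor and Infinite Products}\label{sec:small}
Call a character $\chi$ modulo $N$ \textit{small} if $N$ has no prime factor greater than $5$, $f_2\le128$, $f_3\le27$, and $\chi_5$ is the Legendre symbol in case $5\mid N$. By Theorem~\ref{thm:local}, only small characters can have zero-free theta series. Their components at $2$ and $3$ are exponentials of quadratic polynomials.

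\begin{lem}\label{lem:quadratic}
Let $\chi$ be small, and let $p\in\{2,3\}$ divide $N$. Put $s=4$ if $p=2$, and $s=3$ if $p=3$. There are $\lambda_p,b_p\in\Z[1/p]$ such that
\[
\chi_p(y)=e_p\bigl(\lambda_p(y^2-1)+b_pt\bigr)\qquad\text{for }y=1+st,\ t\in\Z_p.
\]
Here $b_2=0$ if $f_2\le32$, and $|b_2|=f_2/8$ otherwise. Likewise $b_3=0$ if $f_3\le9$, and $|b_3|=9$ otherwise.
\end{lem}
\begin{proof}
We use \eqref{eq:log} and compute $\log y$ modulo $f_p$. Put $v=y^2-1$, so that $\log y=\frac12\log(1+v)$.

For $p=3$ we have $3\mid v$, hence $\log y\equiv v/2\pmod 9$. Since $t^3\equiv t\pmod3$, we also have
\[
\log y\equiv3t-\tfrac92t^2+9t^3\equiv-\tfrac12v+15t\pmod{27}.
\]
For $p=2$ we have $8\mid v$, so $v^2/2\equiv4v\pmod{64}$ and $\log y\equiv-3v/2\pmod{32}$. Since $t^3/3-t^4$ is even, we also have
\[
\log y\equiv4t-8t^2+64(t^3/3-t^4)\equiv-\tfrac12v+8t\pmod{128}.
\]
Multiply the appropriate congruence by $\mu$, and replace the coefficients of $v$ and $t$ by representatives in $\Z[1/p]$ of their classes modulo $\Z_p$.
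\end{proof}

For $a,b\in\Q_p$, put $\Phi_{a,b}(y)=1_{a+\Z_p}(y)e_p(by)$. Note that $\Phi_{-a,-b}(y)=\Phi_{a,b}(-y)$. For a small character, define
\[
n_2=\begin{cases}1&\text{if }2\nmid N,\\2&\text{if }2\mid N,\ f_2\le32,\\ f_2/8&\text{if }f_2\in\{64,128\},\end{cases}
\qquad
n_3=\begin{cases}1&\text{if }3\nmid N,\\3&\text{if }3\mid N,\ f_3\le9,\\9&\text{if }f_3=27.\end{cases}
\]

\begin{lem}\label{lem:normal}
Let $\chi$ be small. There are $\lambda\in\Q$ and a positive integer $S$ such that $\theta_\chi(\tau/S^2-2\lambda)$ is a nonzero multiple of $\theta_\varphi(\tau)$, for a coefficient system $\varphi$ of the following shape. For $p\ge5$ we have $\varphi_p=\chi_p$. For each $p\in\{2,3\}$ there is a pair $(a,b)$, of order $n_p$ in $(\Q_p/\Z_p)^2$, such that
\[
\varphi_p=\begin{cases}\Phi_{a,b}&\text{if }n_p\le2,\\ \Phi_{a,b}+\chi_p(-1)\Phi_{-a,-b}&\text{if }n_p\ge3.\end{cases}
\]
Each $\varphi_p$ has the parity of $\chi_p$. If $n_2\le2$, the pair at $2$ is $(\frac12,\frac12)$ when $\chi_2$ is odd, and $(0,0)$ or $(\frac12,0)$ when $\chi_2$ is even.
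\end{lem}
\begin{proof}
Put $\lambda_p=0$ if $p\nmid N$, and $\lambda=\lambda_2+\lambda_3$. The translation $\tau\mapsto\tau-2\lambda$ replaces $\chi_p(y)$ by $\chi_p^*(y)=\chi_p(y)e_p(-\lambda_py^2)$ for $p=2,3$.

If $n_p\ge3$, let $s_p$ be the number $s$ of Lemma~\ref{lem:quadratic}. Then $\chi_p^*(s_py)$ has the stated shape up to a constant, with $(a,b)=(1/s_p,b_p)$. If $n_2=2$, then $\chi_2^*$ is a multiple of the principal character modulo $2$ or of $\leg{-4}{\cdot}$. With $s_2=2$, the function $\chi_2^*(s_2y)$ is then a multiple of $\Phi_{1/2,0}$ or $\Phi_{1/2,1/2}$ respectively. If $n_p=1$, take $s_p=1$.

Now put $S=s_2s_3$ and replace the summation variable $n$ by $Sn$. The extra factor at each prime is a unit $u$. This does not affect the shape, since $\Phi_{a,b}(uy)=\Phi_{a/u,bu}(y)$, and $\Phi_{a,b}$ depends on $(a,b)$ modulo $\Z_p^2$ only up to a constant.
\end{proof}

We call $\varphi$ the \textit{normal form} of $\chi$. Clearly $\theta_\chi$ is zero-free if and only if $\theta_\varphi$ is.

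\begin{prop}\label{prop:products}
The theta series of the characters listed in the Main Theorem are zero-free.
\end{prop}
\begin{proof}
In cases (a) and (b), at most one of $n_2,n_3$ exceeds $2$. By the Chinese remainder theorem, $\varphi$ is a multiple of the even part of $1_{a+\Z}(n)e(bn)$ for some $a,b\in\Q$. Hence $\theta_\varphi$ is a multiple of $\sum_{n\in a+\Z}e(n^2\tau/2+bn)$. By Jacobi's triple product identity, this sum equals
\[
e\bigl(\tfrac12a^2\tau+ab\bigr)\prod_{j\ge1}\bigl(1-e(j\tau)\bigr)\bigl(1+e((j-\tfrac12+a)\tau+b)\bigr)\bigl(1+e((j-\tfrac12-a)\tau-b)\bigr).
\]
Each factor is constant or zero-free, and $\theta_\varphi$ is not identically zero. So it is zero-free.

In case (c), Lemma~\ref{lem:quadratic} shows that $\theta_\chi(\tau-2\lambda)$ is a nonzero multiple of
\[
\sum_{n\equiv1\ (\mathrm{mod}\ 4)}\leg n3e(b_2n/4)Q^{n^2},\qquad Q=e(\tau/2).
\]
Write $n=5+4l$, where $l=3j$ or $l=-3j-1$, and put $q=Q^{96}$ and $x=e(b_2)Q^{24}$. The sum becomes $-e(5b_2/4)Q^{25}$ times the left side of the quintuple product identity (see \cite{Coo06})
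\begin{multline*}
\sum_{j\in\Z}q^{(3j^2+j)/2}(x^{3j}-x^{-3j-1})\\
=\prod_{j\ge1}(1-q^j)(1-xq^j)(1-x^{-1}q^{j-1})(1-x^2q^{2j-1})(1-x^{-2}q^{2j-1}).
\end{multline*}
Every factor has the form $1-\zeta Q^n$, with $\zeta$ a root of unity and $n\ne0$. None vanishes on $\HH$.

In case (d), Lemma~\ref{lem:quadratic} shows that $\chi(n)e(-\lambda n^2)$ is a multiple of $\leg{-4}{n}$, of $\leg n3$, or of the restriction of $\leg n3$ to odd $n$. The assertion follows from \eqref{eq:EJ} and \eqref{eq:odd}.
\end{proof}

\section{Mean Orders and the Proof of the Main Theorem}\label{sec:mean}
Throughout this section $\chi$ is small, $\varphi$ is its normal form, and $X_p$ and $m$ refer to $\varphi$. Our aim is to show that $\E(m^2)<\kappa$ for the characters not yet treated.

For $p\in\{2,3\}$ and $(a,b)$ as in Lemma~\ref{lem:normal}, put
\[
w_p=ha+cb+hc/2\in\Q_p/\Z_p,\qquad W_p=(w_p+\Z_p)\cup(-w_p+\Z_p).
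\]

\begin{lem}\label{lem:support}
For $p\in\{2,3\}$ we have $X_p\supseteq W_p\setminus p\Z_p$. Moreover, $X_p=W_p$ if $n_p\le2$, and also if $p=3$ and $\chi_3$ is even. For $p\ge5$ with $p\nmid N$ we have $X_p=\Z_p$.
\end{lem}
\begin{proof}
For any $p$ and $a,b\in\Q_p$, put $F(x)=G(\Phi_{a,b};h/(2c),x/c)$ and $w=ha+cb+hc/2$. The function $F$ is locally constant, and it is nonzero by Fourier inversion. For $s,t\in\Z$ we have
\[
F(x+cs)=e_p(as)F(x),\qquad F(x)=e_p\Bigl(bt+\frac{ht^2+2xt}{2c}\Bigr)F(x+ht),
\]
the second by the substitution $y\mapsto y+t$. The choice $(s,t)=(h,c)$ gives $F(x)=e_p(x+w)F(x)$, so $F$ vanishes outside $-w+\Z_p$. Next choose $s,t$ with $cs+ht=1$, and put $w'=as-bt$. Then
\begin{equation}\label{eq:step}
F(x+1)=e_p\Bigl(w'-\frac{ht^2+2xt}{2c}\Bigr)F(x).
\end{equation}
Since $\Z$ is dense in $\Z_p$, the function $F$ has no zero on $-w+\Z_p$. This proves the assertions for $n_p\le2$ and for $p\ge5$.

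Let $n_p\ge3$. Then $X_p$ is the set where $F(x)+\chi_p(-1)F(-x)\ne0$. If $2w\notin\Z_p$, the two terms have disjoint supports, and $X_p=W_p$. Suppose that $2w\in\Z_p$. The pair $(ha+cb,w')$ is a unimodular transform of $(a,b)$, and its first entry is killed by $2$ modulo $\Z_p$. Hence $w'$ has order $n_p$. The function $F(-x)$ belongs to the pair $(-a,-b)$, so it satisfies \eqref{eq:step} with $-w'$ in place of $w'$. Therefore $R(x)=F(x)/F(-x)$ satisfies
\[
R(x+j)=e_p(2w'j)R(x)\qquad(x\in W_p,\ j\in\Z_p).
\]
If $x\in W_p\setminus X_p$, then $R(x)=R(-x)=-\chi_p(-1)$, whence $4w'x\in\Z_p$. As $n_2\ge8$ or $n_3\ge3$, this forces $x\in p\Z_p$. Finally, for $p=3$ we have $W_3=\Z_3$ and $R(0)=1$. So $R$ takes values in the roots of unity of odd order, and never equals $-1$.
\end{proof}

Let $D_p$ be the order of $w_p$. The variables $w_2$ and $w_3$ are independent, and their distributions are as follows. The variable $w_3$ is distributed like $h/n_3$. For $p=2$, the congruence $hc\equiv h+c+1\pmod2$ gives
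\[
w_2=h(a+\tfrac12)+c(b+\tfrac12)+\tfrac12.
\]
If $n_2\ge8$, then $w_2$ is distributed like $h/n_2+\frac12$, hence like $h/n_2$. If $n_2\le2$, one evaluates $w_2$ on the three primitive vectors modulo $2$. Since $p\mid h$ with probability $1/(p+1)$, we obtain Table~\ref{tab:prob}. In all cases, given $D_p$, the variable $w_p$ is uniform among the elements of order $D_p$.

\begin{table}[ht]
\centering
\caption{The distributions of $D_2$ and $D_3$}\label{tab:prob}
\begin{tabular}{lccccc}
\toprule
$D_2$&$1$&$2$&$4$&$8$&$16$\\
\midrule
$n_2\le2$, $\chi_2$ even&$2/3$&$1/3$&&&\\
$n_2=2$, $\chi_2$ odd&&$1$&&&\\
$n_2=8$&$1/12$&$1/12$&$1/6$&$2/3$&\\
$n_2=16$&$1/24$&$1/24$&$1/12$&$1/6$&$2/3$\\
\bottomrule
\end{tabular}\quad
\begin{tabular}{lccc}
\toprule
$D_3$&$1$&$3$&$9$\\
\midrule
$n_3=1$&$1$&&\\
$n_3=3$&$1/4$&$3/4$&\\
$n_3=9$&$1/12$&$1/6$&$3/4$\\
\bottomrule
\end{tabular}
\end{table}

Put $D=D_2D_3$. The integers $u$ with $u/D\in W_2$ and $u/D\in W_3$ form one class
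\[
\mathcal C\in\bigl((\Z/D_2\Z)^\times/\pm1\bigr)\times\bigl((\Z/D_3\Z)^\times/\pm1\bigr).
\]
Given $D$, this class is uniformly distributed. Let $u_6(\mathcal C)$ and $u_{30}(\mathcal C)$ be its least positive members prime to $6$ and to $30$ respectively.

\subsection{The case $5\nmid N$}

\begin{prop}\label{prop:no5}
Let $\chi$ be small and $5\nmid N$. If $\chi$ satisfies none of \textup{(a)--(d)}, then $\E(m^2)<\kappa$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:support}, we have $m\le u_6/D$. So $\E(m^2)\le\Lambda$, where $\Lambda=\E(u_6^2/D^2)$. As $\mathcal C$ runs through all classes, $u_6$ takes the values in Table~\ref{tab:reps}.

\begin{table}[ht]
\centering
\caption{The values of $u_6$ and their mean squares}\label{tab:reps}
\begin{tabular}{lllr}
\toprule
$D_2$&$D_3$&values of $u_6$&mean of $u_6^2$\\
\midrule
$1,2,4$&$1,3$&$1$&$1$\\
$1,2,4$&$9$&$1,5,7$&$25$\\
$8$&$1,3$&$1,5$&$13$\\
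$8$&$9$&$1,5,7,11,19,23$&$181$\\
$16$&$1,3$&$1,5,7,13$&$61$\\
$16$&$9$&$1,5,7,11,13,19,23,29,31,37,47,55$&$805$\\
\bottomrule
\end{tabular}
\end{table}

Let $\nu_1,\nu_8,\nu_{16}$ be the means of $u_6^2/D_3^2$ for $D_2\le4$, $D_2=8$ and $D_2=16$. Averaging over $D_3$ with Table~\ref{tab:prob}, we find that $(\nu_1,\nu_8,\nu_{16})$ equals
\[
(1,13,61),\qquad\bigl(\tfrac13,\tfrac{13}3,\tfrac{61}3\bigr),\qquad\bigl(\tfrac13,3,\tfrac{41}3\bigr)
\]
for $n_3=1,3,9$ respectively. Averaging over $D_2$ then gives Table~\ref{tab:Lambda}.

\begin{table}[ht]
\centering
\caption{The upper bound $\Lambda$}\label{tab:Lambda}
\begin{tabular}{llccc}
\toprule
&$\Lambda$&$n_3=1$&$n_3=3$&$n_3=9$\\
\midrule
$n_2\le2$, $\chi_2$ even&$3\nu_1/4$&$3/4$&$1/4$&$1/4$\\
$n_2=2$, $\chi_2$ odd&$\nu_1/4$&$1/4$&$1/12$&$1/12$\\
$n_2=8$&$(\nu_8+11\nu_1)/96$&$1/4$&$1/12$&$5/72$\\
$n_2=16$&$(\nu_{16}+\nu_8+22\nu_1)/384$&$1/4$&$1/12$&$1/16$\\
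\bottomrule
\end{tabular}
\end{table}

The inequality $\E(m^2)\le\Lambda$ is strict in the following two situations.
\begin{enumerate}
\item[(I)] Suppose that $n_2\ge8$ and $\chi_3$ is even, which includes the case $3\nmid N$. Then $X_3=W_3$. With positive probability we have $D=8$ and $3\in\mathcal C$, and then $m\le3/8<5/8=u_6/D$.
\item[(II)] Suppose that $n_2\le2$, $\chi_2$ is even and $n_3=9$. Then $X_2=W_2$. With positive probability we have $D=9$ and $2\in\mathcal C$, and then $m\le2/9<7/9=u_6/D$.
\end{enumerate}

Let $\chi$ be even, so that $\kappa=1/12$. Since (a)--(c) fail, we have $n_2\ge8$, and either $n_3=9$, or $n_3=3$ with $\chi_3$ even. In the first case $\Lambda<1/12$. In the second case $\Lambda=1/12$ and (I) applies.

Let $\chi$ be odd, so that $\kappa=1/4$. If $n_2\ge8$, then either $n_3\ge3$ and $\Lambda\le1/12$, or $n_3=1$, $\Lambda=1/4$ and (I) applies. If $n_2=2$ and $\chi_2$ is odd, the failure of (d) gives $n_3\ge3$, so $\Lambda=1/12$. If $n_2\le2$ and $\chi_2$ is even, then $\chi_3$ is odd and the failure of (d) gives $n_3=9$. Here $\Lambda=1/4$ and (II) applies.
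\end{proof}

\subsection{The case $5\mid N$}

\begin{prop}\label{prop:five}
If $\chi$ is small and $5\mid N$, then $\E(m^2)<\kappa$.
\end{prop}
\begin{proof}
We first check that, for each $D$, the mean of $u_{30}^2$ over all classes is at most $D^2$. If $6\mid D$, each class contains two integers $u$ and $D-u$ with $0<u<D$. Both are prime to $6$ and at least one is prime to $5$, so $u_{30}<D$. If $D\le4$, then $u_{30}=1$. For $D=8$, $9$, $16$ the values of $u_{30}$ are $\{1,11\}$, $\{1,7,13\}$, $\{1,7,11,13\}$, with mean squares $61$, $73$, $85$. Hence $\E(u_{30}^2/D^2)\le1$.

The character $\chi_5$ is the Legendre symbol, which is even. We use \eqref{eq:tameX} and distinguish three events. They are independent of $(h,c)$ modulo powers of $6$.

If $5\nmid c$, which has probability $5/6$, then $X_5=5^{-1}\Z_5^\times$. Lemma~\ref{lem:support} gives $m\le u_{30}(5\mathcal C)/(5D)$. The class $5\mathcal C$ is again uniformly distributed, so the conditional mean of $m^2$ is at most $1/25$.

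If $25\mid c$, which has probability $1/30$, then $X_5=\Z_5^\times$ and $m\le u_{30}(\mathcal C)/D$. The conditional mean of $m^2$ is at most $1$.

If $5\,\|\,c$, which has probability $2/15$, then $X_5=\Z_5$. So $m$ equals the corresponding minimum $m'$ for the system obtained by replacing $\varphi_5$ with $1_{\Z_5}$. That system has the same parity, and its level divides a power of $6$. By independence and Lemma~\ref{lem:valence}, the conditional mean of $m^2$ is $\E(m'^2)\le\kappa$.

Altogether,
\[
\E(m^2)\le\frac1{30}+\frac1{30}+\frac{2\kappa}{15}=\frac{1+2\kappa}{15}<\kappa,
\]
because $\kappa>1/13$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The listed characters have zero-free theta series by Proposition~\ref{prop:products}. Conversely, suppose that $\theta_\chi$ is zero-free. By Theorem~\ref{thm:local}, $\chi$ is small. By Lemma~\ref{lem:valence}, its normal form satisfies $\E(m^2)=\kappa$. Proposition~\ref{prop:five} gives $5\nmid N$, and Proposition~\ref{prop:no5} shows that one of (a)--(d) holds.
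\end{proof}

\section{Further Observations}\label{sec:further}

\subsection{Real Characters}
Identify two characters if they agree as functions on $\Z$. The list in the Main Theorem then contains eight even and five odd real characters, and these give the eta-quotients classified in \cite{LO13}. The primitive ones have discriminants $1,8,12,24$ and $-3,-4,-8,-24$. The other $264$ primitive characters in the list are non-real, so their theta series are zero-free without being multiples of eta-quotients.

\subsection{The Number of Zeros for Odd Square-free Conductors}
Let $\chi$ be primitive of odd square-free conductor $N$, and apply Section~\ref{sec:orders} directly to the system $(\chi_p)$. The set $X_2$ is $\Z_2$ with probability $2/3$, and $\frac12+\Z_2$ otherwise. Accordingly, by \eqref{eq:tameX}, $m$ is equal to $1$ or $\frac12$ times $\prod_{p\mid N,\ p\nmid c}p^{-1}$. The only exception is that $m=0$ when $X_p=\Z_p$ for every $p$. Taking the mean, we obtain
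\[
\E(m^2)=\frac{9-8\sigma}{12N},\qquad
\sigma=\begin{cases}\displaystyle\prod_{p\mid N}\frac{p-1}{p+1}&\text{if every }\chi_p\text{ is even},\\ 0&\text{otherwise.}\end{cases}
\]
Thus the cusps contribute exactly the fraction $(9-8\sigma)/((1+2\epsilon)N)$ of the total in the valence formula, and the rest comes from zeros in $\HH$. This fraction equals $1$ only for $N=1$ and $N=3$, in agreement with the Main Theorem. For the Legendre symbol modulo $5$ it equals $11/15$.

\end{document}
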